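\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\HH}{\mathfrak H}
\newcommand{\e}{\varepsilon}
\newcommand{\ee}{\mathbf e}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}

\title{Negative ions and binding of molecules in M\"uller theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the M\"uller density matrix functional of an atom or a molecule with total nuclear charge $Z$, ground states exist precisely when the electron number does not exceed a threshold $N_c$. Frank, Lieb, Seiringer and Siedentop proved that $N_c\ge Z$. We show that $N_c>Z$ for every configuration of nuclei, so that negative ions always exist. We deduce that the density of a neutral system decays exponentially, and that any two molecular fragments with zero total charge bind. The proof relies on flattened optimizers of the problem at infinity, as used for the Choquard equation with lower critical exponent, and on a maximum principle for the order of operators.
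\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns the minimization problem
\begin{equation}\label{EN}
E(N)=E_\nu(N):=\inf\{\mathcal E(\gamma):\Tr\gamma=N\},\qquad N\in[0,\infty),
\end{equation}
for the M\"uller functional
\[
\mathcal E(\gamma)=\Tr\bigl(-\tfrac12\Delta-V\bigr)\gamma+D(\rho_\gamma)
-\frac12\iint_{\R^3\times\R^3}\frac{|\gamma^{1/2}(x,y)|^2}{|x-y|}\ud x\ud y .
\]
Here $\gamma$ is a density matrix, that is, an operator on $L^2(\R^3;\mathbb C^2)$ with $0\le\gamma\le1$ and $\Tr(1-\Delta)\gamma<\infty$. Its density is $\rho_\gamma$, and the last integrand is summed over the spin indices. The nuclei are described by a nonzero finite sum $\nu$ of positive point masses, and
\[
V=\nu*|x|^{-1},\qquad Z=\nu(\R^3),\qquad D(\rho)=\frac12\iint\frac{\rho(x)\rho(y)}{|x-y|}\ud x\ud y .
\]

M\"uller \cite{Mu} obtained this functional in 1984 by replacing $\gamma$ with $\gamma^{1/2}$ in the Hartree--Fock exchange energy. It has become a prototype for the density matrix functionals of quantum chemistry. Its mathematical theory is due to Frank, Lieb, Seiringer and Siedentop \cite{FLSS}. By their results there is a threshold $N_c\in[Z,\infty]$ such that \eqref{EN} has a minimizer if and only if $N\le N_c$. For atoms, Frank, Nam and Van Den Bosch \cite{FNV} proved that $N_c\le Z+C$. The decay of minimizers, under further restrictions on $N$ and $Z$, enters the study of their eigenvalues in \cite{FMNS}.

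Two basic questions were left open in \cite{FLSS}. The first is whether negative ions exist, that is, whether $N_c>Z$. The second is whether atoms bind to form molecules. Both answers are negative in Thomas--Fermi theory \cite{Lieb} and positive in Thomas--Fermi--von Weizs\"acker theory \cite{BBL,CL}. For M\"uller theory, Goto \cite{Goto} gave a necessary and sufficient condition for the stability of a molecule, but to our knowledge neither question has been answered. We answer both.

\begin{theorem}\label{T1}
For every configuration of nuclei, $N_c>Z$.
\end{theorem}

\begin{theorem}\label{T2}
Let $0<N<N_c$, which includes $N=Z$, and let $\mu$ be a subgradient of the convex function $E$ at $N$. Then $\mu<-\frac18$, and the density $\rho$ of a minimizer satisfies
\[
\int_{\R^3}e^{2s|x|}\rho(x)\ud x<\infty\qquad\text{whenever } s^2<\min\{2|\mu|,\,4|\mu|-\tfrac12\}.
\]
\end{theorem}

\begin{theorem}\label{T3}
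Let $\nu_1,\nu_2$ be configurations of nuclei with charges $Z_1,Z_2$, and let $Z=Z_1+Z_2$. There is an image $\nu_2'$ of $\nu_2$ under a rigid motion such that
\begin{equation}\label{bind}
E_{\nu_1+\nu_2'}(Z)+\iint\frac{\ud\nu_1(x)\ud\nu_2'(y)}{|x-y|}
<\min_{N_1+N_2=Z}\bigl(E_{\nu_1}(N_1)+E_{\nu_2}(N_2)\bigr).
\end{equation}
In particular, any two neutral atoms bind.
\end{theorem}

The difficulty lies in the way compactness is lost. Without nuclei the infimum $-N/8$ is not attained, and minimizing sequences flatten out \cite{FLSS}. The Choquard equation with the lower Hardy--Littlewood--Sobolev critical exponent has the same degeneracy. There an optimizer of the limit problem, dilated to the scale $1/\e$, misses the limit level by only $O(\e^2)$, so that inverse square tails of the potential are decisive \cite{MVS}. Cassani, Van Schaftingen and Zhang \cite{CVZ} showed that this comparison survives the presence of finitely many negative directions: these are exponentially localized, whereas the dilated optimizer is uniformly small.

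We carry this idea over to \eqref{EN}. The optimizer becomes a hydrogenic kernel. The negative directions correspond to the finitely many orbitals that saturate the constraint $\gamma\le1$. If $N_c=Z$, the $\e^2$ estimate forces an inverse square bound on the mean field (Lemma~\ref{energy}). It also shows that a flat source produces a response too large to be compatible with a square integrable ground state.

In Thomas--Fermi--von Weizs\"acker theory the corresponding step is a pointwise comparison \cite{BBL,Lieb}. That comparison is not available here, because $\gamma^{1/2}$ is known to be positive only as an operator and its equation contains a nonlocal multiplier. We use instead a Perron--Frobenius argument in the cone of positive operators, in the spirit of Gross \cite{Gross}, and reach a scalar inequality by rescaling. The spherical mean of the logarithm in Lemma~\ref{scalar} is taken from \cite{BBL,Lieb}. Theorem~\ref{T2} uses Agmon's method \cite{Agmon}. For Theorem~\ref{T3} we follow the general strategy of Catto and Lions \cite{CL}, and average over rotations as Lieb and Thirring do \cite{LT}.

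The electron number in \eqref{EN} is real, and our proof gives no numerical lower bound on $N_c-Z$.

\begin{problem}
Is $N_c-Z$ bounded away from zero, uniformly over atoms with $Z\ge1$? Can it reach $1$?
\end{problem}

The proof of Theorem~\ref{T3} places the fragments far apart, which is why it needs neutrality.

\begin{problem}
For which electron numbers $N\ne Z$ does the analogue of \eqref{bind} hold?
\end{problem}

\section{Proof of Theorem \ref{T1}}

We start from the following known facts.

\begin{lemma}[\cite{FLSS}]\label{known}
\textup{(i)} The map $\gamma\mapsto\mathcal E(\gamma)-D(\rho_\gamma)$ is convex.

\textup{(ii)} The infimum of $\mathcal E(\gamma)+\frac18\Tr\gamma$ under the constraint $\Tr\gamma\le N$ is attained and equals $\widehat E(N):=E(N)+N/8$.

\textup{(iii)} $E(N)$ is attained if $N\le Z$.
\end{lemma}

Since $D$ is strictly convex, all minimizers in (ii) have the same density. Hence $E(N)$ is attained exactly when $\widehat E(N')>\widehat E(N)$ for all $N'<N$. As $\widehat E$ is convex and nonincreasing, this happens exactly when $N\le N_c$, for some $N_c\ge Z$, and $\widehat E$ is constant on $[N_c,\infty)$.

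Fix $0<N\le N_c$ and a subgradient $\mu$ of $E$ at $N$, and put $\omega=-2\mu\ge\frac14$. If $N<N_c$, then $\omega>\frac14$. If $N=N_c$, we may choose $\omega=\frac14$. A minimizer for $E(N)$ minimizes $\mathcal E(\gamma)-\mu\Tr\gamma$ among all density matrices. By (i) we may average it over conjugation by the Pauli group and over complex conjugation. Thus there is a minimizer $\Psi^2\otimes1_{\mathbb C^2}$, where $\Psi$ is a nonnegative operator with a real kernel. We denote its density by $\rho$.

\subsection{The linearized operator.}
We identify real kernels in $L^2(\R^6)$ with Hilbert--Schmidt operators. The norm and scalar product are $\|\cdot\|$ and $\ip\cdot\cdot$. Let $\HH$ be the subspace of symmetric kernels and $\HH^1=\HH\cap H^1(\R^6)$. The order $\preceq$, the positive and negative parts $S_\pm$, and products $ST$ are meant in the sense of operators. Pointwise multiplication by a function $\chi$ on $\R^6$ is written $\chi\cdot S$. A subscript $x$ or $y$ indicates the variable on which an operator acts. We write $B_r\subset\R^3$ and $\B_r\subset\R^6$ for balls centred at the origin.

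For $S\in\HH^1$ let $\rho_S(x)=2\int|S(x,y)|^2\ud y$ and
\[
J(S)=\iint\tfrac12|\nabla S|^2-\Bigl(V(x)+V(y)+\frac1{|x-y|}\Bigr)|S(x,y)|^2\ud x\ud y+D(\rho_S).
\]
If $0\preceq S\preceq1$, then $S^2\otimes1$ has trace $2\|S\|^2$ and energy $J(S)$. We have $\|\sqrt{\rho_S}\|_{H^1}\le C\|S\|_{H^1}$. In particular $\rho\in L^1\cap L^3$, so $\rho*|x|^{-1}$ is continuous and vanishes at infinity. We set
\[
\phi=V-\rho*|x|^{-1},\qquad \zeta(x)=e^{-|x|^2}.
\]

\begin{lemma}\label{cone}
If $S\in\HH^1$, then $S_\pm\in\HH^1$. If $S,T\in\HH^1$ and $S,T\succeq0$, then
\[
\iint\frac{S(x,y)T(x,y)}{|x-y|}\ud x\ud y\ge\ip S{\zeta T\zeta}\ge0 .
\]
\end{lemma}

\begin{proof}
For the spectral expansion $S=\sum\lambda_iu_i\otimes u_i$ we have $\|\nabla S\|^2=2\sum\lambda_i^2\|\nabla u_i\|_2^2$. Thus $S_\pm\in\HH^1$ and the expansion converges in $H^1$. By Hardy's inequality it suffices to treat $S=u\otimes u$ and $T=v\otimes v$. In this case
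\[
\Bigl(\int\zeta uv\Bigr)^2\le\frac{\|\nabla\zeta\|_2^2}{4\pi}\,2D(uv)
\]
by the Cauchy--Schwarz inequality in Fourier space, and $\|\nabla\zeta\|_2^2=3(\pi/2)^{3/2}<4\pi$.
\end{proof}

In the variables $z=(x+y)/2$ and $w=x-y$, the operator at infinity is
\[
H_\infty=-\tfrac12\Delta_x-\tfrac12\Delta_y-|x-y|^{-1}+\omega=-\tfrac14\Delta_z-\Delta_w-|w|^{-1}+\omega .
\]
The operator $-\Delta_w-|w|^{-1}$ has the simple eigenvalue $-\frac14$, with normalized eigenfunction
\[
g(w)=(8\pi)^{-1/2}e^{-|w|/2},
\]
and the rest of its spectrum lies in $[-\frac1{16},\infty)$. The Fourier transform of $g$ is positive. Hence $f(x)g(x-y)f(y)$ is the kernel of a nonnegative operator for every real $f\in C_c^\infty(\R^3)$.

Let $P$ be the orthogonal projection onto $\ker(1-\Psi)$. It has finite rank and belongs to $\HH^1$.

\begin{lemma}\label{EL}
There is $M=PMP\succeq0$ such that
\begin{equation}\label{eq}
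\bigl(H_\infty-\phi(x)-\phi(y)\bigr)\Psi+2M=0 .
\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{cone} gives $J(S_++S_-)\le J(S)$. So $\Psi$ minimizes $J(S)+\omega\|S\|^2$ among all $S\in\HH^1$ with $\|S\|_\op\le1$. Let $T\in\HH^1$ satisfy $PTP\preceq0$, and let $\eta>0$. Since $\|\Psi-P\|_\op<1$, we have $\|\Psi+t(T-\eta P)\|_\op\le1$ for small $t>0$. Differentiating at $t=0$ and then letting $\eta\to0$, we get
\[
\ip{(H_\infty-\phi(x)-\phi(y))\Psi}T\ge0 .
\]
This linear functional of $T$ therefore vanishes when $PTP=0$. Hence it equals $-2\ip MT$ for some $M=PMP$, and its sign shows that $M\succeq0$.
\end{proof}

We define
\[
A=-\tfrac12\Delta-\phi+M+\tfrac\omega2,\qquad H=A_x+A_y-|x-y|^{-1},\qquad H_\zeta=H+\zeta(x)\zeta(y).
\]
As $M\Psi=\Psi M=M$, equation \eqref{eq} reads $H\Psi=0$. The operators $H$, $H_\zeta$, $H_\infty$ are self-adjoint on $\HH$ with domain $\HH\cap H^2$. Their forms $Q$, $Q_\zeta$, $Q_\infty$ make sense on all of $H^1(\R^6)$. By Hardy's inequality, each is bounded below by $\frac14\|\nabla S\|^2-C\|S\|^2$.

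\begin{lemma}\label{PF}
The operator $\Psi$ is injective, $H\ge0$ on $\HH$, and $A\ge0$. If $H_\zeta+\lambda$ has a positive lower bound and $T\succeq0$, then $(H_\zeta+\lambda)^{-1}T\succeq0$.
\end{lemma}

\begin{proof}
Let $S\in\HH^1$. The ranges of $S_+$ and $S_-$ are orthogonal, so $A_x$ and $A_y$ do not contribute to $Q(S_+,S_-)$. By Lemma~\ref{cone},
\[
Q(S_+,S_-)\le Q_\zeta(S_+,S_-)\le0 .
\]
If $(H_\zeta+\lambda)S=T\succeq0$, then $0\le\ip T{S_-}\le-Q_\zeta(S_-)-\lambda\|S_-\|^2$, and so $S_-=0$. The same argument applies to $H$.

The kernel $\Gamma=|x-y|^{-1}\cdot\Psi$ belongs to $\HH$, and $\Gamma\succeq0$ by Lemma~\ref{cone}. From $(A_x+A_y)\Psi=\Gamma$ we obtain
\[
\Psi=e^{-tA}\Psi e^{-tA}+\int_0^te^{-\tau A}\Gamma e^{-\tau A}\ud\tau .
\]
Suppose that $\Psi v=0$ and put $v_t=e^{-tA}v$. Then $\Psi v_t=0$ and $\ip{v_t}{\Gamma v_t}=0$ for all $t>0$. With $\Psi=\sum\lambda_iu_i\otimes u_i$, the second identity says $\sum\lambda_iD(u_iv_t)=0$. Thus $\rho v_t=0$, and letting $t\to0$ gives $\rho v=0$. Consequently $\ker\Psi=L^2(\{\rho=0\})$, and this space is invariant under $e^{-tA}$. Since $M=M\Psi$ vanishes on it, $e^{-tA}$ coincides there with the Schr\"odinger semigroup $e^{-t(A-M)}$, which has a strictly positive kernel \cite{Simon}. As $\rho\not\equiv0$, the set $\{\rho=0\}$ is null. So $\Psi$ is injective.

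For large $\lambda$, the map $\mathcal R=\lambda(H+\lambda)^{-1}$ preserves the order and fixes $\Psi$. Let $T$ be a finite combination of the kernels $u_i\otimes u_j+u_j\otimes u_i$. Then $-C\Psi\preceq T\preceq C\Psi$ for some $C$, and hence $0\preceq\mathcal R^nT+C\Psi\preceq2C\Psi$ for all $n$. Thus $\mathcal R^nT$ is bounded in $\HH$, so $T$ is orthogonal to the negative spectral subspace of $H$. Such $T$ are dense in $\HH$, which proves $H\ge0$. Finally, $2\|v\|_2^2\ip v{Av}\ge Q(v\otimes v)\ge0$.
\end{proof}

\subsection{Decay of the saturated orbitals.}
Write $M=\sum_jm_j\varphi_j\otimes\varphi_j$, a finite sum with $m_j>0$ and orthonormal $\varphi_j$. The next lemma holds also for $\omega=\frac14$, where no decay of $\Psi$ is known in advance.

\begin{lemma}\label{decayM}
There is $\delta>0$ such that $e^{\delta|x|}\varphi_j\in L^2(\R^3)$ for all $j$.
\end{lemma}

\begin{proof}
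Fix $0<\eta\le\frac18$ with $16\eta\|M\|\le\frac1{20}$. Choose $R$ so large that $\phi\le\frac1{40}$ outside $B_R$, that $\|1_{\{|x|>R\}}\Psi\|\le\eta$, and that $M1_{B_R}$ has the same range as $M$. For $0<\delta\le1$ and real $n\ge0$, set
\[
f(x)=\min\{(|x|-R)_+,n\},\quad \xi(x,y)=e^{\delta(f(x)-f(y))_+}-1,\quad U=\xi\cdot\Psi,\quad b=\|U\| .
\]
We have $\frac12|\nabla\xi|^2\le\delta^2(1+\xi)^2$ and $\xi^2/|x-y|\le\delta(1+\xi)^2$. Testing \eqref{eq} with $\xi^2\cdot\Psi$ therefore gives
\begin{equation}\label{ag1}
\iint\tfrac12|\nabla U|^2+(\omega-\phi(x)-\phi(y))|U|^2\ud x\ud y+2\ip U{\xi\cdot M}\le2\delta(b+\|\Psi\|)^2 .
\end{equation}
If $\xi\cdot M$ is replaced by $UM$, the left-hand side becomes
\[
\ip U{(-\tfrac12\Delta-\phi+\tfrac\omega2)_xU}+\ip U{(A+M)_yU}\ge\tfrac1{10}b^2,
\]
because $U=0$ for $|x|\le R$ and $A\ge0$. To estimate the error, we use $M=\Psi M$:
\[
(\xi\cdot M-UM)(x,y)=\int\bigl(\xi(x,y)-\xi(x,y')\bigr)\Psi(x,y')M(y',y)\ud y' .
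\]
Since
\[
|\xi(x,y)-\xi(x,y')|\le1_{\{|x|>R\}}\bigl(1+\xi(x,y')\bigr)\bigl(\xi(y',y)+\xi(y,y')\bigr),
\]
we find $\|\xi\cdot M-UM\|\le2(\eta+b)\|\xi\cdot M\|$.

Suppose that $b\le\eta$. Then $\|\xi\cdot M\|\le2\|M\|b$ and $\|\xi\cdot M-UM\|\le8\eta\|M\|b$. Now \eqref{ag1} yields $b^2\le40\delta(\eta+\|\Psi\|)^2$. We fix $\delta$ so that this bound is at most $\eta^2/4$. As $b$ is continuous in $n$ and vanishes at $n=0$, it follows that $b\le\eta/2$ and $\|\xi\cdot M\|\le\eta\|M\|$ for every $n$. Letting $n\to\infty$, we see that $e^{\delta|x|}M1_{B_R}$ is a Hilbert--Schmidt operator.
\end{proof}

\subsection{Energy estimates.}
For the rest of this section we assume, for contradiction, that $N_c=Z$. We take $N=Z$ and $\omega=\frac14$. By Newton's theorem,
\begin{equation}\label{newton}
\int_{\partial B_r}\phi\ge0\qquad\text{whenever $B_r$ contains the nuclei.}
\end{equation}
Fix a radial $f\in C_c^\infty(\{\frac12<|x|<1\})$ with $\int f^4=1$. For $a\in\R^3$ define the flattened optimizer
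\[
T_{\e,a}(x,y)=\e^{3/2}f(\e(x-a))\,g(x-y)\,f(\e(y-a)),\qquad T_\e=T_{\e,0}.
\]
Then $T_{\e,a}\succeq0$ and $\|T_{\e,a}\|=\|T_\e\|\le1$. As $\e\to0$ we have $\|T_\e\|\to1$ and $T_\e\rightharpoonup0$ in $\HH$.

\begin{lemma}\label{energy}
\textup{(i)} $Q_\zeta(T_\e)\le C\e^2$ for small $\e$.

\textup{(ii)} $\phi(x)\le C|x|^{-2}$ for large $|x|$.

\textup{(iii)} Every sequence $r\to\infty$ has a subsequence along which $\phi_r:=r^2\phi(r\,\cdot)$ converges in $L^2_{\rm loc}(\R^3\setminus\{0\})$. The limit has nonnegative spherical means.
\end{lemma}

\begin{proof}
Write $T=T_{\e,a}$. The equation for $g$ gives
\[
Q_\infty(T)=\e^5\iint g(x-y)^2|\nabla f(\e x)|^2f(\e y)^2\ud x\ud y\le C\e^2 .
\]
Since $\|T\|_\op\le C\e^{3/2}$, the saturated orbitals contribute only $2\Tr(MT^2)\le C\e^3$. By Lemma~\ref{PF},
\begin{equation}\label{eps2}
0\le Q(T)\le C\e^2-\int\phi\,\rho_T .
\end{equation}
The density $\rho_T$ is radial about $a$ and supported in $\{\frac12<\e|x-a|<1\}$. For $a=0$ the last integral is nonnegative by \eqref{newton}, and $\ip T{\zeta T\zeta}$ is exponentially small. This proves (i).

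Now take $|a|$ large and $\e=2/|a|$. Since $\phi$ is subharmonic away from the nuclei, $\int\phi\rho_T\ge2\|T\|^2\phi(a)$. So \eqref{eps2} gives (ii).

By (ii) and \eqref{newton}, $\phi_r$ is bounded in $L^1_{\rm loc}(\R^3\setminus\{0\})$. The nonnegative measures $\Delta\phi_r$ are then locally bounded. Hence $\phi_r$ is bounded in $W^{1,p}_{\rm loc}$ for $p<\frac32$, and Rellich's theorem gives (iii).
\end{proof}

\subsection{The limit at large scales.}
The contradiction will come from the following scalar statement.

\begin{lemma}\label{scalar}
Let $k>0$, and let $p\in L^2_{\rm loc}(\R^3\setminus\{0\})$ have nonnegative spherical means. Suppose that $u\in H^1_{\rm loc}(\R^3\setminus\{0\})$ is nonnegative, not identically zero, and satisfies $-\Delta u+k^2u\ge pu$ in $\R^3\setminus\{0\}$. Then $\int_{B_t}u^2\ge ct^3$ for $0<t<1$, with $c>0$.
\end{lemma}

\begin{proof}
The weak Harnack inequality holds for potentials in $L^2_{\rm loc}$ in dimension three \cite{Tr}. So $u$ is locally bounded below by positive constants. Let $h$ be the spherical mean of $\log u$. Test the inequality with $\psi/u$, where $\psi\ge0$ is a radial $H^1$ function with compact support in $\R^3\setminus\{0\}$. With Jensen's inequality we obtain
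\[
\int\nabla h\cdot\nabla\psi\ge\int\bigl(|\nabla\log u|^2+p-k^2\bigr)\psi\ge\int\bigl(|\nabla h|^2-k^2\bigr)\psi .
\]
Replacing $\psi$ by $\psi e^h$ shows that $v=e^h$ satisfies $-\Delta v+k^2v\ge0$, that is, $(tv)''\le k^2tv$. By comparison on $[\tau,1]$,
\[
tv(t)\ge v(1)\frac{\sinh k(t-\tau)}{\sinh k(1-\tau)} .
\]
Letting $\tau\to0$ gives $v\ge v(1)k/\sinh k$ on $(0,1)$. The spherical mean of $u^2$ is at least $v^2$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We let $\e\to0$ and pass to subsequences without comment.

\medbreak
\textbf{Step 1.} \emph{The response to a flat source.}
Let $S_\e=(H_\zeta+\e^2)^{-1}T_\e$. By Lemma~\ref{PF}, $S_\e\succeq0$. Since $H_\zeta\Psi=\zeta\Psi\zeta$,
\begin{equation}\label{small}
0\le\ip\Psi{\zeta S_\e\zeta}=\ip\Psi{T_\e}-\e^2\ip\Psi{S_\e}\le\ip\Psi{T_\e}\to0 .
\end{equation}
On the other hand, the Cauchy--Schwarz inequality and Lemma~\ref{energy}(i) give
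\[
\ip{T_\e}{S_\e}\ge\frac{\|T_\e\|^4}{Q_\zeta(T_\e)+\e^2}\ge c\e^{-2}.
\]
As $T_\e$ is supported in $\B_{2/\e}$, the number
\[
n_\e=\max_{r\ge1}r^{-2}\|S_\e\|_{L^2(\B_r)}
\]
is bounded away from zero. Let the maximum be attained at $r_\e$, and put $W_\e=S_\e/n_\e$ and $F_\e=T_\e/n_\e$. Then $W_\e,F_\e\succeq0$, $\|F_\e\|\le C$, and
\begin{equation}\label{W}
(H_\zeta+\e^2)W_\e=F_\e,\qquad\|W_\e\|_{L^2(\B_r)}\le r^2\quad\text{for }r\ge1,
\end{equation}
with equality at $r=r_\e$. Moreover $\e^2r_\e^2\le\e^2\|W_\e\|\le\|F_\e\|\le C$.

\medbreak
\textbf{Step 2.} \emph{A local energy bound.}
Let $\chi\in C_c^\infty(\R^6)$ be symmetric in $x,y$, and let $\chi_r=\chi(\cdot/r)$. We claim that
\begin{equation}\label{cacc}
Q(\chi_r\cdot W_\e)\le C_\chi r^2\qquad\text{for all }r\ge1 .
\end{equation}
For fixed $\ell$, a dyadic decomposition and \eqref{W} give $\iint_{|y|\le\ell r}(1+|x|)^{-6}|W_\e|^2\le C_\ell r^4$. By Lemma~\ref{decayM} and the Cauchy--Schwarz inequality,
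\begin{equation}\label{Mbound}
\int_{|y|\le\ell r}\Bigl(\int(1+|x|)^2|\varphi_j(x)|\,|W_\e(x,y)|\ud x\Bigr)^2\ud y\le C_\ell r^4 .
\end{equation}
We have the localization formula
\begin{multline*}
Q_\zeta(\chi_r\cdot W_\e)=Q_\zeta(W_\e,\chi_r^2\cdot W_\e)+\frac12\iint|\nabla\chi_r|^2|W_\e|^2\\
-\iiint M(x,x')\bigl(\chi_r(x,y)-\chi_r(x',y)\bigr)^2W_\e(x,y)W_\e(x',y)\ud x\ud x'\ud y .
\end{multline*}
The first term on the right is at most $\ip{F_\e}{\chi_r^2\cdot W_\e}$. So the first two terms are at most $Cr^2$, by \eqref{W}. In the third term the squared difference vanishes unless $|y|\le Cr$, and it is at most $Cr^{-2}(1+|x|)^2(1+|x'|)^2$. By \eqref{Mbound} this term is $O(r^2)$. Since $Q\le Q_\zeta$, the claim follows.

\medbreak
\textbf{Step 3.} \emph{The radius $r_\e$ tends to infinity.}
By \eqref{W} and \eqref{cacc}, $W_\e$ is bounded in $H^1_{\rm loc}(\R^6)$. Hence $W_\e\to W_0$ in $L^2_{\rm loc}$. The growth bound in \eqref{W} gives $\zeta W_\e\zeta\to\zeta W_0\zeta$ in $\HH$. The limit is a nonnegative operator, and it is orthogonal to $\Psi$ by \eqref{small}. As $\Psi$ is nonnegative and injective, $W_0=0$. Since $\|W_\e\|_{L^2(\B_{r_\e})}\ge1$, we conclude that $r_\e\to\infty$.

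\medbreak
\textbf{Step 4.} \emph{The limit inequality.}
From now on $r=r_\e$ and $U_\e=r^{-2}W_\e$. We may assume that $\e^2r^2\to k_0\ge0$, and that $\phi_r\to\phi_*$ as in Lemma~\ref{energy}(iii). Let $g_r(w)=g(w)\vartheta(w/\sqrt r)$, where $\vartheta\in C_c^\infty(B_2;[0,1])$ is radial and equals $1$ on $B_1$. Define a contraction $\mathcal L:L^2(\R^3)\to\HH$ by
\[
(\mathcal Lb)(z,w)=r^{-3/2}b(z/r)g_r(w).
\]
For fixed $t>0$ and small $\e$ we have $\|\mathcal L^*U_\e\|_{L^2(B_t)}\le\|U_\e\|_{L^2(\B_{2tr})}\le4t^2$. Thus $\mathcal L^*U_\e\rightharpoonup u$ in $L^2_{\rm loc}(\R^3)$, where
\begin{equation}\label{t4}
\int_{B_t}u^2\le16t^4\qquad\text{for all }t>0 .
\end{equation}
Likewise $\mathcal L^*F_\e\rightharpoonup F_*$ in $L^2(\R^3)$. For $b\in C_c^\infty(\R^3)$, the kernels $\mathcal L(b^2)$ and $r^{-3/2}b(x/r)g(x-y)b(y/r)$ are supported in $\B_{Cr}$ and differ by $o(1)$ in $\HH$. The second one is a nonnegative operator. Therefore $u\ge0$ and $F_*\ge0$.

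Now let $b\in C_c^\infty(\R^3\setminus\{0\})$ and test \eqref{W} with $\mathcal Lb$. On its support, $cr\le|x|,|y|\le Cr$. The terms containing $\zeta$ and $M$ tend to zero, by \eqref{W}, \eqref{Mbound} and Lemma~\ref{decayM}. Next,
\[
r^2H_\infty\mathcal Lb=\mathcal L(-\tfrac14\Delta b)+O(r^2e^{-\sqrt r/4})\qquad\text{in }\HH .
\]
Finally,
\[
\|r^2\phi(x)\mathcal Lb-\mathcal L(\phi_*b)\|^2=\iint\bigl|\phi_r(z+\tfrac w{2r})-\phi_*(z)\bigr|^2b(z)^2g_r(w)^2\ud z\ud w\to0,
\]
and the same holds with $\phi(y)$. Passing to the limit, we obtain
\begin{equation}\label{limit}
-\tfrac14\Delta u+k_0u-2\phi_*u=F_*\ge0\qquad\text{in }\R^3\setminus\{0\}.
\end{equation}

\medbreak
\textbf{Step 5.} \emph{The limit does not vanish.}
First let $\chi$ in \eqref{cacc} be supported in $\{|x|>2|y|\}\cup\{|y|>2|x|\}$, and split $\chi_r\cdot U_\e=S_1+S_2$ accordingly. On the support of $S_1$ we have $|x|\ge cr$ and $|x-y|\ge cr$. Since $A_y\ge0$ and $M_x\ge0$,
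\[
Q(S_1)\ge(\tfrac18-o(1))\|S_1\|^2 .
\]
The same holds for $S_2$. The cross term $\ip{S_1}{MS_2+S_2M}$ is $o(1)\|S_1\|\|S_2\|$, because $\|1_{\{|x|\ge cr\}}M\|\to0$. So \eqref{cacc} gives $\|\chi_r\cdot U_\e\|\le C/r$.

The squared norm of $U_\e$ on $\B_r\setminus\B_{r/2}$ is at least $\frac{15}{16}$. By what we just proved, all but $o(1)$ of it is carried by the part where $\frac13|y|\le|x|\le3|y|$. There $r/7\le|x|,|y|\le r$.

Now take $\chi(x,y)=\theta(x)\theta(y)$, where $\theta\in C_c^\infty(\R^3\setminus\{0\})$ equals $1$ for $\frac17\le|x|\le1$. Put $S=\chi_r\cdot U_\e$, so that $\|S\|^2\ge\frac{15}{16}-o(1)$. Let $\Pi$ be the projection onto $g$ in the variable $w$. By $M\succeq0$, Lemma~\ref{energy}(ii) and \eqref{cacc},
\[
\tfrac14\|\nabla_zS\|^2+\tfrac3{16}\|S-\Pi S\|^2\le Q_\infty(S)\le Q(S)+Cr^{-2}\le Cr^{-2}.
\]
Write $\Pi S=r^{-3/2}v_\e(z/r)g(w)$. The functions $v_\e$ are supported in a fixed ball and bounded in $H^1$. Hence $v_\e\to v$ in $L^2$, with $\|v\|_2^2\ge\frac{15}{16}$. For $b\in C_c^\infty(\R^3)$,
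\[
\int v_\e b=\ip{U_\e}{\chi_r\cdot\mathcal Lb}+o(1)=\ip{U_\e}{\mathcal L(\theta^2b)}+o(1),
\]
so $v=\theta^2u$. Therefore $u\not\equiv0$. As $\theta$ is arbitrary, also $u\in H^1_{\rm loc}(\R^3\setminus\{0\})$.

By \eqref{limit}, Lemma~\ref{scalar} applies with $p=8\phi_*$ and $k^2=4k_0+1$. Its conclusion contradicts \eqref{t4} for small $t$. Hence $N_c>Z$.
\end{proof}

\section{Proof of Theorem \ref{T2}}

We return to the setting of Lemmas~\ref{EL} and \ref{PF}, now with $\omega>\frac14$. Put
\[
\kappa=\sqrt{\omega-\tfrac14},\qquad\Sigma=\min\{\tfrac\omega2,\kappa^2\},\qquad G=H-M_x .
\]
The operator $G$ is local in $x$. Note that $H_\infty\ge\kappa^2$ and $\kappa^2<2\Sigma$.

\begin{lemma}\label{agmon}
\textup{(i)} Let $s>0$, $s^2<2\Sigma$ and $t\ge0$. If $S\in H^1(\R^6)$ solves $(G+tM_y)S=F$, then
\[
\|e^{s|x|}S\|_{H^1}\le C\bigl(\|S\|_{H^1}+\|e^{s|x|}F\|\bigr).
\]
The same holds for the equation $H_\infty S=F$.

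\textup{(ii)} $H_\zeta$ has a positive lower bound on $\HH$.
\end{lemma}

\begin{proof}
Choose smooth $\theta_1,\theta_2$ with $\theta_1^2+\theta_2^2=1$ and $|\nabla\theta_i|\le C/R$, where $\theta_1=1$ on $B_{R/4}$ and $\theta_1=0$ outside $B_{R/2}$. Since $M$ has finite rank,
\begin{equation}\label{ims}
\|A-\theta_1A\theta_1-\theta_2A\theta_2\|_\op\to0\qquad\text{as }R\to\infty .
\end{equation}
Let $S$ vanish for $|x|\le R$. On $\theta_1(y)S$ we use $A_y\ge0$ and $|x-y|\ge R/2$ to get $G\ge\frac\omega2-o(1)$. On $\theta_2(y)S$ we have $G\ge H_\infty-o(1)$. Hence
\begin{equation}\label{ext}
Q(S)\ge\ip S{GS}\ge(\Sigma-o(1))\|S\|^2 .
\end{equation}

(i) Let $\xi(x)=e^{s\min\{(|x|-R)_+,n\}}-1$. Testing the equation with $\xi^2S$ gives
\[
\ip{\xi S}{G\xi S}\le\tfrac{s^2}2\bigl(\|\xi S\|+\|S\|\bigr)^2+\|\xi F\|\|\xi S\| .
\]
For large $R$, \eqref{ext} bounds $\|\xi S\|$ independently of $n$. Hardy's inequality then bounds $\|\nabla(\xi S)\|$, and we let $n\to\infty$. The proof for $H_\infty\ge\Sigma$ is identical.

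(ii) We apply \eqref{ims} in both variables. The three pieces $\theta_iS\theta_j$ with $(i,j)\ne(1,1)$ satisfy \eqref{ext}, possibly after exchanging $x$ and $y$. For a fixed large $R$ this gives
\[
Q(S)\ge\tfrac\Sigma2\|S\|^2-C\|\theta_1S\theta_1\|^2\ge\tfrac\Sigma2\|S\|^2-C'\ip S{\zeta S\zeta}.
\]
Since $Q\ge0$ on $\HH^1$, we conclude that $\frac\Sigma2\|S\|^2\le(1+C')Q_\zeta(S)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We saw after Lemma~\ref{known} that $\omega>\frac14$ when $N<N_c$. Since $M_x\Psi=M_y\Psi$, the equation $H\Psi=0$ can be written $(G+M_y)\Psi=0$. By Lemma~\ref{agmon},
\begin{equation}\label{dec}
e^{s|x|}\Psi\in H^1(\R^6),\qquad e^{2s|x|}\rho\in L^1\cap L^3\qquad\text{for }s^2<2\Sigma .
\end{equation}
It remains to note that $2\Sigma=\min\{2|\mu|,4|\mu|-\frac12\}$.
\end{proof}

\section{Proof of Theorem \ref{T3}}

\subsection{The tail of a ground state.}
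We keep the assumption $\omega>\frac14$ and fix $s$ with $\kappa<s<\sqrt{2\Sigma}$. We use the Hilbert spaces
\[
\mathcal X=\{S\in\HH:e^{s|x|}S\in H^1\},\qquad\mathcal Y=\{F\in\HH:e^{s(|x|+|y|)}\cdot F\in L^2\}.
\]
For a unit vector $\ee$, let $\tau_R$ be the translation by $R\ee$ in both variables, and let
\[
a_\ee(F)=\iint F(x,y)\,e^{\kappa\ee\cdot(x+y)}g(x-y)\ud x\ud y .
\]
This functional is continuous on $\mathcal Y$.

\begin{lemma}\label{far}
For $F_1,F_2\in\mathcal Y$,
\[
\lim_{R\to\infty}\pi Re^{2\kappa R}\ip{F_1}{H_\infty^{-1}\tau_RF_2}=a_\ee(F_1)\,a_{-\ee}(F_2).
\]
\end{lemma}

\begin{proof}
Let $\Lambda=-\Delta_w-|w|^{-1}+\omega$. Then $H_\infty^{-1}$ is convolution in $z$ with $e^{-2|z|\sqrt\Lambda}/(\pi|z|)$. The expression under the limit is therefore
\[
\iint\frac{Re^{2\kappa R}}{d}\,\bigl\langle F_1(z,\cdot),e^{-2d\sqrt\Lambda}F_2(z',\cdot)\bigr\rangle\ud z\ud z',\qquad d=|R\ee+z'-z| .
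\]
The operator $e^{2\kappa d}e^{-2d\sqrt\Lambda}$ has norm one, and it tends to the projection onto $g$ as $d\to\infty$. Also $R-d\to\ee\cdot(z-z')$. This identifies the pointwise limit of the integrand.

Put $\beta_i(z)=\|F_i(z,\cdot)\|_2$. The integrand is bounded by $(R/d)e^{2\kappa|z-z'|}\beta_1(z)\beta_2(z')$. Since $e^{2s|z|}\beta_i\in L^2$, we have $\int\beta_1(v+z')\beta_2(z')\ud z'\le Ce^{-2s|v|}$. As $s>\kappa$, the region $|z-z'|>R/2$ contributes $o(1)$. Dominated convergence applies on the rest.
\end{proof}

\begin{lemma}\label{amp}
Assume that $\nu-\rho$ annihilates every harmonic polynomial. Then
\begin{equation}\label{phidec}
|\phi(x)|\le C(1+V(x))e^{-2s|x|}.
\end{equation}
Moreover $H_\infty\Psi\in\mathcal Y$, and $a_\ee(H_\infty\Psi)>0$ for every $\ee$.
\end{lemma}

\begin{proof}
It suffices to prove \eqref{phidec} for large $|x|$. Put $L=\lfloor2s|x|\rfloor\ge2$ and $t=|y|/|x|$. The term of degree $l$ in the Legendre expansion of $|x-y|^{-1}$ is a harmonic polynomial in $y$, of modulus at most $t^l/|x|$. We subtract the terms with $l<L$. Treating the cases $t\le1-1/L$ and $t>1-1/L$ separately, we see that the remainder has modulus at most
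\[
4t^L\bigl(|x-y|^{-1}+L/|x|\bigr).
\]
Here $t^L\le e^{L(t-1)}\le e^{1+2s|y|-2s|x|}$. Integrating against $\nu+\rho$ and using \eqref{dec}, we get \eqref{phidec}.

By \eqref{dec}, $e^{s|x|}M=e^{s|x|}\Psi M$ is Hilbert--Schmidt. Together with \eqref{phidec} and Hardy's inequality, this shows that $H_\zeta-H_\infty$ is bounded from $\mathcal X$ to $\mathcal Y$. The equation $H_\zeta S=F$ means $GS=F-MS-\zeta S\zeta$. So Lemma~\ref{agmon} shows that $H_\zeta^{-1}$ and $H_\infty^{-1}$ are bounded from $\mathcal Y$ to $\mathcal X$. Consequently $H_\infty H_\zeta^{-1}$ is an isomorphism of $\mathcal Y$, and
\[
\ell(F)=a_\ee(H_\infty H_\zeta^{-1}F)
\]
is a nonzero continuous functional on $\mathcal Y$.

If $F\succeq0$, then $H_\zeta^{-1}F\succeq0$ by Lemma~\ref{PF}. Take $F_2=b\otimes b$, where $b\in C_c^\infty$ is nonnegative and nonzero. Then $\ip{H_\zeta^{-1}F}{\tau_RF_2}\ge0$ and $a_{-\ee}(F_2)>0$. Lemma~\ref{far} gives $\ell(F)\ge0$.

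The map $S\mapsto\zeta S\zeta$ is bounded from $\HH$ to $\mathcal Y$ and has dense range. Hence $\ell(\zeta S\zeta)=\ip{S_0}S$ for some nonzero $S_0\succeq0$. Since $H_\zeta\Psi=\zeta\Psi\zeta$ and $\Psi$ is injective, we conclude that $H_\infty\Psi\in\mathcal Y$ and $a_\ee(H_\infty\Psi)=\ip{S_0}\Psi>0$.
\end{proof}

\subsection{Interaction of two fragments.}

\begin{proof}[Proof of Theorem \ref{T3}]
An index $i\in\{1,2\}$ marks the objects attached to $\nu_i$, and the index $12$ those of the joint system. The convex functions $E_i$ are continuous, also at $0$, because $-CN\le E_i(N)\le0$ by Hardy's inequality and Lemma~\ref{known}. Let $(N_1,N_2)$ realize the minimum in \eqref{bind}. We move the second fragment by $y\mapsto R\ee+\Omega y$, with $\Omega\in SO(3)$ and $R$ large. Let $E_{\rm tot}$ denote the left-hand side of \eqref{bind}.

We first record a gluing estimate. Suppose that $0\preceq S_i\preceq1$, that $2\|S_i\|^2=N_i$, and that $\|e^{c|x|}S_i\|_{H^1}\le C$. Let $\theta$ be a cut-off with values in $[0,1]$ and bounded gradient, equal to $1$ on $B_{R/4}$ and supported in $B_{R/3}$. Put
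\[
\sigma_i=\nu_i-\rho_{\theta S_i\theta},\qquad\psi=\sigma_1*|x|^{-1}.
\]
The cut-off changes the energies and the moments of the densities by exponentially small amounts. After the motion, the two truncated kernels act on disjoint balls. So their sum lies between $0$ and $1$ and carries at most $Z$ electrons. Since $E_{12}$ is nonincreasing,
\begin{equation}\label{glue}
E_{\rm tot}\le J_1(S_1)+J_2(S_2)+\int\psi(R\ee+\Omega y)\ud\sigma_2(y)+O(e^{-cR}).
\end{equation}

\medbreak
\textbf{Case 1.} \emph{The fragments are charged}, say $N_1<Z_1$. By minimality,
\[
\widehat E_2'(N_2-)\le\widehat E_1'(N_1+)<0 .
\]
So both $E_i(N_i)$ are attained, with subgradients below $-\frac18$, and \eqref{dec} applies to both minimizers. (If $N_1=0$, we take $\Psi_1=0$.) With $S_i=\Psi_i$, the integral in \eqref{glue} equals $-(Z_1-N_1)^2/R+O(R^{-2})$. This proves \eqref{bind}.

\medbreak
In the remaining cases $N_i=Z_i$. By minimality, $E_1$ at $Z_1$ and $E_2$ at $Z_2$ have a common subgradient $\mu$. By Theorem~\ref{T1}, $\mu<-\frac18$. We may thus use the same $\omega$, $\kappa$ and $s$ for both fragments.

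\medbreak
\textbf{Case 2.} \emph{One of the measures $\nu_i-\rho_i$ does not annihilate all harmonic polynomials.} Say it is the first, and let $l\ge1$ be the least degree for which this happens. By the multipole expansion there are a direction $\ee$ and a vector $p\ne0$ such that
\[
\nabla\psi(R\ee)=R^{-l-2}p+O(R^{-l-3}),\qquad|\nabla^2\psi|\le CR^{-l-3}\quad\text{on }R\ee+B_{R/3}.
\]

We polarize the second fragment. Let $K$ be an antisymmetric operator of finite rank with range in $C_c^\infty(\R^3)$. Replacing $\Psi_2$ by $e^K\Psi_2e^{-K}$ preserves its spectrum, and changes $\int y\rho_2$ by $2\Tr(K[\Psi_2^2,y])$ to first order. These vectors fill $\R^3$. Indeed, otherwise the kernel $v\cdot(y-x)\Psi_2^2(x,y)$ would vanish for some $v\ne0$, forcing $\Psi_2=0$. We thus obtain a smooth family $S^t\in\mathcal X$, $t\in\R^3$, with $0\preceq S^t\preceq1$, $2\|S^t\|^2=Z_2$, $S^0=\Psi_2$ and
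\[
\int y\,(\rho_{S^t}-\rho_2)\ud y=t+O(|t|^2),\qquad J_2(S^t)=E_2(Z_2)+O(|t|^2).
\]
The second identity holds because $J_2(S^t)$ is smooth in $t$ and minimal at $t=0$.

Let $I(\Omega,t)$ be the integral in \eqref{glue} for $S_1=\Psi_1$ and $S_2=S^t$. By Taylor's formula,
\[
I(\Omega,t)=I(\Omega,0)-R^{-l-2}p\cdot\Omega t+O\bigl(|t|^2+|t|R^{-l-3}+e^{-cR}\bigr).
\]
Since $\psi$ is harmonic on $R\ee+B_{R/2}$, the mean of $I(\Omega,0)$ over $SO(3)$ is $\psi(R\ee)\sigma_2(\R^3)=O(e^{-cR})$. Choose $\Omega$ with $I(\Omega,0)\le Ce^{-cR}$, and then $t=c_0R^{-l-2}\Omega^{-1}p$ with a small fixed $c_0>0$. For large $R$, \eqref{glue} gives
\[
E_{\rm tot}\le E_1(Z_1)+E_2(Z_2)-cR^{-2l-4}.
\]

\medbreak
\textbf{Case 3.} \emph{Both measures annihilate all harmonic polynomials.} We take $\Omega=1$ and translate every object of the second fragment by $R\ee$, keeping its name. By Lemmas~\ref{far} and \ref{amp},
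\begin{equation}\label{gain}
Q_\infty(\Psi_1,\Psi_2)=\ip{H_\infty\Psi_1}{H_\infty^{-1}H_\infty\Psi_2}\ge cR^{-1}e^{-2\kappa R}
\end{equation}
for large $R$. Put $\eta=e^{-sR}$. We show that all other contributions are $O(\eta^2)$.

Since $|x|+|x-R\ee|\ge R$, the bounds \eqref{dec} and \eqref{phidec} and Hardy's inequality give, for $i\ne j$,
\begin{equation}\label{overlap}
\begin{gathered}
\|\Psi_i\Psi_j\|_{H^1}+\|\phi_i(x)\Psi_j\|+\|\sqrt{\rho_1\rho_2}\|_{L^1\cap L^{6/5}}\le C\eta,\\
\int|\phi_i|\rho_j+\int|\phi_i|\ud\nu_j\le C\eta^2 .
\end{gathered}
\end{equation}
As $P_i=P_i\Psi_i$, we also have $\|P_i\Psi_j\|_{H^1}\le C\eta$.

Let $\Phi=\Psi_1+\Psi_2$. Let $P$ be the orthogonal projection onto the sum of the ranges of $P_1$ and $P_2$, and put $\Phi'=(1-P)\Phi(1-P)\succeq0$. The union of orthonormal bases of the two ranges has Gram matrix $1+O(\eta)$. Hence, in $H^1(\R^6)$,
\[
P=P_1+P_2+O(\eta),\qquad\Phi P=P+O(\eta),\qquad\Phi'=(\Psi_1-P_1)+(\Psi_2-P_2)+O(\eta).
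\]
For fixed $n$ it follows that $(\Phi')^n=(\Psi_1-P_1)^n+(\Psi_2-P_2)^n+O(\eta)$. Taking $n$ large shows that $\|\Phi'\|_\op$ stays below a constant smaller than $1$. Also $\|\Phi'\|$ stays away from $0$, since the $\Psi_i$ have infinite rank. We can therefore choose $t=1+O(\eta)$ so that $S=P+t\Phi'$ satisfies
\[
0\preceq S\preceq1,\qquad2\|S\|^2=Z,\qquad SM_i=M_i,\qquad\|S-\Phi\|_{H^1}\le C\eta .
\]

Let $Q_{12}=Q_1+Q_2-Q_\infty$ and $\rho=\rho_1+\rho_2$. Expanding $D(\rho_S)$ about $\rho$, and using $SM_i=M_i$ and $Q_i(\Psi_i)=0$, we find
\begin{align*}
J_{12}(S)+\tfrac\omega2Z&=Q_{12}(S)-2\Tr(M_1+M_2)+D(\rho_S-\rho)-D(\rho),\\
E_i(Z_i)+\tfrac\omega2Z_i&=-2\Tr M_i-D(\rho_i).
\end{align*}
Subtracting, and adding the repulsion between the two groups of nuclei, we obtain
\[
E_{\rm tot}-E_1(Z_1)-E_2(Z_2)\le Q_{12}(S)+D(\rho_S-\rho)+\int\phi_1\ud\nu_2+\int\phi_2\rho_1 .
\]
The last two terms are $O(\eta^2)$ by \eqref{overlap}. Moreover
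\[
|\rho_S-\rho|\le\sqrt{\rho_{S-\Phi}\,\rho_{S+\Phi}}+2\sqrt{\rho_1\rho_2},
\]
which is $O(\eta)$ in $L^{6/5}$. By the Hardy--Littlewood--Sobolev inequality, $D(\rho_S-\rho)=O(\eta^2)$.

It remains to estimate $Q_{12}(S)$. Since $H_i\Psi_i=0$, we have $H_{12}\Psi_i=(H_j-H_\infty)\Psi_i$ for $j\ne i$, and this is $O(\eta)$ in $\HH$ by \eqref{overlap}. Thus $Q_{12}(S)=Q_{12}(\Phi)+O(\eta^2)$. Finally,
\[
Q_{12}(\Psi_i)=-\int\phi_j\rho_i+2\Tr(\Psi_iM_j\Psi_i)=O(\eta^2),\qquad Q_{12}(\Psi_1,\Psi_2)=-Q_\infty(\Psi_1,\Psi_2).
\]
With \eqref{gain} we arrive at
\[
E_{\rm tot}-E_1(Z_1)-E_2(Z_2)\le-cR^{-1}e^{-2\kappa R}+Ce^{-2sR}.
\]
Since $s>\kappa$, this is negative for large $R$.
\end{proof}

\end{document}
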